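# Arrest of coarsening by driving: a stability criterion for long-period states of the convective Cahn–Hilliard equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study periodic arrays of drops in the convective Cahn–Hilliard equation with driving strength $D$. Computations and formal asymptotics have indicated that driving can stop coarsening. We prove this, and show that $D=\sqrt2/3$ is the exact threshold for long periods. For $0<D\le3\sqrt2/7$ and every mean concentration between the two plateau values, we construct traveling waves of all large periods and determine their critical Floquet–Bloch spectrum. The signs of two coefficients decide stability for every number of drops at once. If $D\le\sqrt2/3$, exactly one of the two coarsening modes is unstable, and we identify its type. If $D>\sqrt2/3$, there are infinitely many intervals of periods, of lower density at least $1/6$, in which all $n$-drop states are nonlinearly stable. The proof includes the existence and spectral stability of the non-monotone anti-kink, and uses no numerical input.

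## 1. Introduction

The convective Cahn–Hilliard (cCH) equation
$$u_t+Duu_x+(u-u^3+u_{xx})_{xx}=0\tag{1}$$
describes phase separation under a driving force of strength $D$, for example the faceting of a growing crystal [1]. At $D=0$, an array of drops coarsens through two modes: transfer of volume between drops, and translation of drops.

Coarsening at weak driving was studied by Emmott and Bray [2], Golovin et al. [3] and Watson et al. [4]. Podolny et al. [5] derived formal equations of motion for the fronts and noted that the front tails oscillate when $D>\sqrt2/3$. For zero mean concentration $\bar u$, Zaks et al. [6] found by numerical and asymptotic methods that periodic patterns are unstable below this value and can be stable above it. The mechanism is reviewed in [7], and stationary fronts are studied further in [8].

Tseluiko et al. [9] treated $\bar u\neq0$ by numerical continuation of two-drop states. They observed that weak driving stabilizes one coarsening mode, that the other can change its type, and that both are stable in certain intervals of $D$. There is a rigorous stability theory for the front at $D=0$ (see [10] and its references), but we know of no proof that driving arrests coarsening.

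Our aim is to prove the three effects observed in [9] for long periods, and to pass from two drops to any number of drops. The threshold $\sqrt2/3$ and the role of the oscillating tails are due to [5, 6]. What we add is the proof, together with a stability criterion for general mean concentration. The gluing argument follows ideas of Lin [11] and of Sandstede and Scheel [12, 13].

Sect. 2 rescales the equation. Sect. 3 treats the two fronts, and Sect. 4 joins them into periodic waves. Sect. 5 states and proves the main results, Theorem 4 and Corollary 5. Sect. 6 concludes, and the Appendix contains the analysis of the anti-kink.

## 2. The convective Cahn–Hilliard equation

Put
$$a=\sqrt{1-D/\sqrt2},\qquad \gamma=\sqrt2D/a^2,\qquad u=aw,\qquad y=ax/\sqrt2,$$
and multiply time by $a^4/4$. Then (1) becomes
$$w_t+J(w)_y=0,\qquad J(w)=w'''+(2+\gamma-6w^2)w'+\gamma(w^2-1).\tag{2}$$
The values $D=\sqrt2/3$ and $D=3\sqrt2/7\approx0.606$ correspond to $\gamma=1$ and $\gamma=3/2$. **Throughout, $0<\gamma\le3/2$ and $m=\bar u/a\in(-1,1)$ are fixed.** The linearized flux is
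$$J_wf=f'''+\big((2+\gamma-6w^2)f\big)'+2\gamma wf .$$

At $w=1$, the mode $e^{\lambda t+ky}$ satisfies
$$\lambda=-k^4+(4-\gamma)k^2-2\gamma k=-k(k+2)(k^2-2k+\gamma).\tag{3}$$
At $w=-1$, replace $k$ by $-k$. If $\mathrm{Re}\,k=\eta$ is small and nonnegative, then $\mathrm{Re}\,\lambda\le-\gamma\eta-(\mathrm{Im}\,k)^2$. Hence, for $\mathrm{Re}\,\lambda\ge0$, equation (3) has no root with small positive real part, and it has an imaginary root only when $\lambda=0$. We set
$$\omega=\sqrt{\gamma-1},\qquad \nu=1-\mathrm{Re}\sqrt{1-\gamma},\qquad I=\pi/\cosh(\pi\omega/2)>0,$$
where $\omega$ is imaginary if $\gamma<1$.

The letter $\sigma$ denotes a positive constant that may decrease from line to line. It never depends on the small parameter $\eta$ used in weights and dichotomies. Finitely many factors $e^{\eta\ell}$ can therefore be absorbed into $e^{-\sigma\ell}$ by taking $\eta$ small. Estimates on solutions of differential equations also hold for their derivatives.

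## 3. Front solutions

The kink $T=\tanh y$ solves $J(T)=0$ [3]. The known explicit anti-kink has different plateau values, so it cannot be joined to $T$. We need an anti-kink $W=-v$, where $v(\pm\infty)=\pm1$ and
$$v'''=Vv'+\gamma(v^2-1),\qquad V=6v^2-2-\gamma.\tag{4}$$

**Proposition 1.** *Equation (4) has an odd solution with $v'(0)>0$ and $v(\infty)=1$ that has the following properties.*

*(a) As $y\to\infty$, $v-1=E(y)+O(e^{-(\nu+\sigma)y})$, where $E''+2E'+\gamma E=0$. The function $S=2E-E'$ has the form*
$$S(y)=\begin{cases}S_0e^{-\nu y},&\gamma<1,\\ (S_0y+S_1)e^{-y},&\gamma=1,\\ S_0e^{-y}\cos(\omega y+\theta+\alpha),&\gamma>1,\end{cases}$$
*with $S_0>0$, real constants $S_1,\theta$, and $\alpha=\arctan\omega$.*

*(b) For every nonzero $F\in H^2(\mathbb R)$,*
$$\int |F''|^2+V|F'|^2+\gamma v'|F|^2>0 .$$

The proof is in the Appendix.

At the kink the linearized flux factorizes:
$$J_T=\mathcal B\mathcal A,\qquad \mathcal A=\partial+2T,\qquad \mathcal B=-\partial\mathcal A^*+\gamma .$$
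Let $\phi$ range over the solutions of $\phi''+\omega^2\phi=0$. Direct substitution shows that $\ker\mathcal B$ consists of the functions $\phi\cosh y$, and $\ker\mathcal B^*$ of the functions $\phi\,\mathrm{sech}\,y$. Put
$$\psi_e=\cos(\omega y)\,\mathrm{sech}\,y,\qquad \psi_o=\omega^{-1}\sin(\omega y)\,\mathrm{sech}\,y,$$
with $\psi_o=y\,\mathrm{sech}\,y$ when $\omega=0$. Then
$$\int\psi_e=\int\psi_oT=I,\qquad \int\psi_o=\int\psi_eT=0.\tag{5}$$

**Lemma 2.** *Let $\mathrm{Re}\,\lambda\ge0$ and let $\eta>0$ be small. Suppose that*
$$\lambda f+(J_Uf)'+\mu U'=0,\qquad f(0)=0,$$
*where either $U=T$ and $f=O(e^{\eta|y|})$, or $U=W$ and $f$ decays exponentially. Then $f=0$ and $\mu=0$.*

*Proof.* Let $U=W$. Choose $\kappa$ so that $\tilde f=f-\kappa W'$ has integral zero. Integrating the equation gives $\mu+\lambda\kappa=0$. The decaying antiderivative $F$ of $\tilde f$ therefore solves $\lambda F=-J_WF'$. Pairing with $F$ shows that $-\mathrm{Re}\,\lambda\,\|F\|^2$ equals the form in Proposition 1(b), so $F=0$. Now $f(0)=0$ gives $\kappa=\mu=0$.

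Let $U=T$ and $\lambda=0$. Then $J_Tf=j-\mu T$ for a constant $j$. Testing against $\psi_e$ and $\psi_o$ gives $j=\mu=0$. Thus $\mathcal Af=\phi\cosh y$, which grows too fast unless $\phi=0$. So $f$ is a multiple of $T'$, and $f(0)=0$ gives $f=0$.

Let $U=T$ and $\lambda\ne0$. The function $\tilde f=f+\mu T'/\lambda$ solves the homogeneous equation, and it decays exponentially by the remarks following (3). The function $g=\mathcal A\tilde f$ satisfies $\lambda g=-\mathcal A\partial\mathcal Bg$. Integration by parts gives
$$-\mathrm{Re}\,\lambda\,\|g\|^2=\int|g''|^2+(4-\gamma+2T')|g'|^2+(4T'^2-\gamma T')|g|^2 .$$
Add $0=-\int(TT'|g|^2)'$, and use $(TT')'=3T'^2-2T'$ and $\gamma\le2$. The right side is then at least
$$\int 2|g'|^2-2T'|g||g'|+T'^2|g|^2\ge\int|g'|^2 .$$
Hence $g=0$, so $\tilde f$ is a multiple of $T'$. As $\lambda\neq0$, this forces $\tilde f=0$. Then $f(0)=0$ gives $\mu=0$ and $f=0$. ∎

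The operators $J_T$ and $J_W$ have hyperbolic limits at $\pm\infty$. They are therefore Fredholm on bounded functions, with ranges determined by the bounded adjoint solutions [14]. This has three consequences.

- The equation $J_Tf=g$ has a bounded solution exactly when $\int\psi_eg=\int\psi_og=0$.
- The operator $J_W$ has index $2+2-3=1$. Its kernel is spanned by $W'$, by Lemma 2, so it is surjective.
- In both cases, if $g$ tends exponentially to constants at $\pm\infty$, so does $f$.

## 4. Periodic one-drop solutions

Let $\ell$ be the period in $y$, and put $\ell_\pm=(1\pm m)\ell/2$. Take $d_++d_-=\ell$ with $|d_\pm-\ell_\pm|\le1$. We place a kink at $0$ and an anti-kink at $d_+$, so that drops have width $d_+$ and holes have width $d_-$.

Let $\chi_1$ and $\chi_2$ be cut-off functions around these two fronts whose $\ell$-translates sum to one. Their transitions have a fixed shape and lie at the midpoints of the plateaus. Let $w_0$ be the periodic extension of $\chi_1T+\chi_2W(\cdot-d_+)$.

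**Proposition 3.** *For all large $\ell$ there is an $\ell$-periodic traveling wave $w(y-ct)$ of (2) with mean $m$ such that $w(0)=w(d_+)=0$ and*
$$\|w-w_0\|_\infty+|c|+|d_\pm-\ell_\pm|=O(e^{-\sigma\ell}).$$

*Proof.* For given $d_\pm$ we solve $J(w)-cw=q$ with $w(0)=w(d_+)=0$. We have $J(w_0)=O(e^{-\sigma\ell})$. The linearization
$$(f,c,q)\mapsto\big(J_{w_0}f-cw_0-q,\ f(0),\ f(d_+)\big)$$
has index zero on periodic functions. We claim that its inverse is bounded in the supremum norm, uniformly in large $\ell$.

Otherwise there is a sequence with $\ell\to\infty$ and $\|f\|_\infty+|c|+|q|=1$ whose images tend to zero. Passing to a limit near the kink gives $J_Tf=cT+q$, so $c,q\to0$ by (5). Now center at a maximum of $|f|$ and pass to a limit again. We obtain a nonzero bounded solution of $J_{\pm1}f=0$, or of $J_Uf=0$ with $f(0)=0$ and $U\in\{T,W\}$. No such solution exists, which proves the claim.

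The contraction principle now gives $(w,c,q)$, depending continuously on $d_+$. Both fronts are odd, so $\int_0^\ell w=d_+-d_-+O(e^{-\sigma\ell})$. The intermediate value theorem gives a value of $d_+$ for which the mean is $m$. ∎

The *$n$-drop state* is this wave considered on a periodic domain of length $n\ell$.

## 5. Linear stability and coarsening of $n$-drop solutions

### 5.1. The stability criterion

In the moving frame the linearization is $\mathcal L=-\partial\mathcal J$, where $\mathcal J=J_w-c$. We consider it under the Bloch condition $f(y+\ell)=zf(y)$. The spectrum of the $n$-drop state is the union of these spectra over $z^n=1$. The spectrum on the whole line is the union over $|z|=1$.

Write $S_\pm=S(\ell_\pm)$, $S''_\pm=S''(\ell_\pm)$, $\varepsilon_\pm=e^{-\nu\ell_\pm}$ and $\varepsilon=\max\varepsilon_\pm$. Define
$$K_1=\frac{S''_++S''_-}{I},\qquad K_2=\frac{S''_+S''_--\gamma^2S_+S_-}{I^2}.$$

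**Theorem 4.** *There is $r>0$ such that the following holds for all large $\ell$. For each $z=e^{i\xi}$, $|\xi|\le\pi$, there are exactly two eigenvalues with $\mathrm{Re}\,\lambda\ge-r$, counted with multiplicity. They are the roots of $\lambda^2-\tau\lambda+\Delta=0$, where, uniformly in $\xi$,*
$$\begin{aligned}\tau&=\frac{(z-1)S''_++(z^{-1}-1)S''_-}{I}+O\big(|z-1|\,e^{-\sigma\ell}\varepsilon\big),\\ \Delta&=|z-1|^2\big(K_2+O(e^{-\sigma\ell}\varepsilon_+\varepsilon_-)\big).\end{aligned}\tag{6}$$
*Suppose also that*
$$|K_1|\ge\varepsilon/\ell,\qquad |K_2|\ge\varepsilon_+\varepsilon_-/\ell.\tag{7}$$
*Then, for every $\xi\ne0$, neither eigenvalue is imaginary, and the number of unstable eigenvalues is*

- *one, if $K_2<0$;*
- *two, if $K_2>0$ and $K_1<0$;*
- *zero, if $K_2>0$ and $K_1>0$.*

*In the last case $\mathrm{Re}\,\lambda\le-c_\ell\xi^2$ for some $c_\ell>0$.*

In particular, under (7) the two-drop state ($z=-1$) decides stability for every $n\ge2$ and on the whole line.

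**Corollary 5.** *Let $\ell$ be large.*

*(i) If $0<D\le\sqrt2/3$, the $n$-drop state has exactly $n-1$ unstable eigenvalues. For $n=2$, up to exponentially small errors, the unstable mode is the volume mode if $\bar u>0$ and the translation mode if $\bar u<0$.*

*(ii) Let $\sqrt2/3<D\le3\sqrt2/7$, and let $\ell$ lie outside a set of density zero. Then the wave is spectrally stable on the line if and only if*
$$\sin(\omega\ell+2\theta)>0\quad\text{and}\quad \cos\big(\tfrac12(1-|m|)\omega\ell+\theta-\alpha\big)>0.\tag{8}$$
*In that case every $n$-drop state is orbitally asymptotically stable under small $H^2$ perturbations of zero mean. The stable periods include infinitely many intervals. They have lower density at least $1/6$, and density $1/4$ when $\bar u=0$.*

### 5.2. Reduction to two eigenvalues

We allow $\tfrac12\le|z|\le2$. Define $b=(b_1,b_2)$ by
$$b_i=w'\sum_{k\in\mathbb Z}z^k\chi_i(\cdot-k\ell).$$
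For given $g$ and $X\in\mathbb C^2$, we seek a Bloch function $f$ and $\mu\in\mathbb C^2$ with
$$(\lambda-\mathcal L)f+\mu\cdot b=g,\qquad f(0)=X_1w'(0),\qquad f(d_+)=X_2w'(d_+).\tag{9}$$

**Lemma 6.** *For $R>0$ and small $\eta>0$ there are $r,C>0$ with the following property. For large $\ell$, $\mathrm{Re}\,\lambda\ge-r$ and $|\lambda|\le R$, problem (9) is uniquely solvable. If $X=0$, then*
$$\sup_{[0,\ell]}|f|+|\mu|\le Ce^{\eta\ell}\sup_{[0,\ell]}|g| .$$

*Proof.* The problem has index zero, so the estimate suffices. Let $\rho$ be continuous and $\ell$-periodic, with slope $-\eta d_-/\ell$ on drops and $\eta d_+/\ell$ on holes. Its oscillation is at most $\eta\ell$. We show that
$$\sup e^\rho|f|+e^{\rho(0)}|\mu_1|+e^{\rho(d_+)}|\mu_2|\le C\sup e^\rho|g| .$$

If this fails, there is a sequence with $\ell\to\infty$ and $\lambda\to\lambda_*$, $\mathrm{Re}\,\lambda_*\ge0$, along which the left side equals one and $\sup e^\rho|g|\to0$. One of the three terms on the left stays bounded below. Center at the corresponding front or maximum point, divide by the weight there, and pass to a limit. The terms $\mu_ib_i$ disappear far from their fronts because $\eta$ is small. There are three cases.

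- Near a kink, the limit is a nontrivial pair $(f,\mu)$ with $f=O(e^{\eta|y|})$. This contradicts Lemma 2.
- Near an anti-kink, the limit is a nontrivial pair with $f$ decaying exponentially. This also contradicts Lemma 2.
- Far from both fronts, after a reflection if necessary, the limit is a nonzero solution of the constant-coefficient equation at $w=1$. It is $O(e^{\eta'y})$ on all of $\mathbb R$ for some $\eta'\in(0,\eta]$. This requires a root of (3) with real part $\eta'$, and there is none. ∎

For $|z|=1$, pairing the eigenvalue equation with $f$ shows that all eigenvalues with $\mathrm{Re}\,\lambda\ge-1$ lie in a disc $|\lambda|\le R$ independent of $\ell$. Fix this $R$, and take $r\le\min(1,R)$.

Now let $g=0$ and write $f=X\cdot b+\tilde f$. Since $\mathcal Lw'=0$, the function $\mathcal L(X\cdot b)$ is supported near the plateau midpoints and is $O(e^{-\sigma\ell}|X|)$. Lemma 6 gives
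$$\mu=(N(\lambda,z)-\lambda)X,\qquad N=O(e^{-\sigma\ell}),\qquad \tilde f=O(e^{-\sigma\ell}|X|),$$
with $N$ analytic in $(\lambda,z)$. By the Schur complement formula [15], the eigenvalues in this region are the zeros of $\det(\lambda-N)$, with the same multiplicities.

By Rouché's theorem there are exactly two zeros, and both are exponentially small. Their sum $\tau(z)$ and product $\Delta(z)$ are analytic, and are real for real $z$. The quotient $\det(\lambda-N)/(\lambda^2-\tau\lambda+\Delta)$ equals $1+O(e^{-\sigma\ell})$ on $|\lambda|=r$, and hence inside this circle. Comparing values and derivatives at $\lambda=0$ gives, with $N_0=N(0,z)$,
$$\Delta=\big(1+O(e^{-\sigma\ell})\big)\det N_0,\qquad \tau=\mathrm{tr}\,N_0+O(e^{-\sigma\ell}|N_0|).\tag{10}$$

Translation invariance and mass conservation give the exact relations
$$\tau(1)=\Delta(1)=\Delta'(1)=0.\tag{11}$$
Indeed, at $z=1$ the eigenfunction $w'$ is orthogonal to the adjoint eigenfunction $1$. So zero is a double eigenvalue, which gives the first two relations.

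For the third, let $\mathbf e=(1,1)^{\top}$ and $\mathbf m=\int_0^\ell b\approx(2,-2)$. Integrating (9) with $\lambda=0$ and $g=0$ gives
$$\mathbf mN_0X=(1-z)(\mathcal Jf)(0).$$
For $z=1$ and $X=\mathbf e$ the solution is $f=w'$, $\mu=0$, and $\mathcal Jw'=0$. Thus, at fixed $\ell$, both $N_0\mathbf e$ and $\mathbf mN_0$ are $O(z-1)$, and $\mathbf mN_0\mathbf e=O((z-1)^2)$. It follows that $\det N_0=O((z-1)^2)$.

### 5.3. Interaction of the fronts

Put $P=X_2-X_1$ and $Q=X_1-X_2/z$. Up to a common sign, these are the changes in the widths of a drop and of a hole.

**Lemma 7.** *On $|z|=\tfrac12$ and $|z|=2$, the matrix of $N_0$ in the coordinates $(P,Q)$ is*
$$\frac1I\begin{pmatrix}(z-1)S''_+&-(z-1)\gamma S_-\\ -(z^{-1}-1)\gamma S_+&(z^{-1}-1)S''_-\end{pmatrix},\tag{12}$$
*with error $O(e^{-\sigma\ell}\varepsilon_+)$ in the first column and $O(e^{-\sigma\ell}\varepsilon_-)$ in the second. The same holds at $z=-1$.*

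The separate column estimates are needed because $\varepsilon_+$ and $\varepsilon_-$ have different exponential orders when $m\neq0$.

*Proof. Step 1: the tail of the anti-kink at the kink.* Write $d=d_+$. Define $\beta_0$ by
$$\mathcal A\beta_0=\phi_+\cosh y,\qquad \phi_+(y)=-2e^{-y}S'(d-y),\qquad \beta_0(0)=0 .$$
Since $\phi_+''+\omega^2\phi_+=0$, we have $J_T\beta_0=0$. We also have $(\partial+2)E'(d-y)=S'(d-y)$. Solving the first-order equation for the difference gives
$$\beta_0=-E'(d-y)+O(\ell\varepsilon_+)\quad\text{on }[0,d].$$

Fix a small $\delta>0$. Near $y=d-\delta\ell$, Propositions 1(a) and 3 give $w'-\beta_0=O(e^{-\sigma\ell}e^{-\nu(d-y)})$. To the left of this point, $w-T=O(e^{-\sigma\ell})$. Joining $\beta_0$ on the left to $w'$ on the right by a cut-off therefore gives a function $\beta_1$ with
$$\mathcal J\beta_1=O(e^{-\sigma\ell}e^{-\nu(d-y)})\quad\text{on }[0,d].$$

Outside fixed neighborhoods of the endpoints, the coefficients of $\mathcal J$ are as close as we wish to those of $J_1$. By roughness [16], the equation $\mathcal Jf=0$ has an exponential dichotomy on $[0,d]$. Its forward rate is $2-\eta$, its backward rate is $\nu-\eta$, and its constants do not depend on $\ell$.

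Solve $\mathcal J\beta_2=\mathcal J\beta_1$ by variation of constants, with zero stable component at $0$ and zero unstable component at $d$. Then $\beta_2=O(e^{-\sigma\ell}e^{-\nu(d-y)})$. The function $\beta=\beta_1-\beta_2$ satisfies
$$\mathcal J\beta=0,\qquad \beta=\beta_0+O(e^{-\sigma\ell}\varepsilon_+)\ \text{ on }[0,3].$$
The solution $w'-\beta$ is bounded at $0$, and its unstable component vanishes at $d$. It is therefore $O(e^{-(2-\eta)d})=O(e^{-\sigma\ell}\varepsilon_+)$ on $[d-3,d]$.

Let $\zeta$ rise smoothly from $0$ to $1$ on $[1,2]$, and put
$$g_+=\zeta\beta+\zeta(\cdot-d+3)(w'-\beta).$$
Then $g_+=0$ near $0$ and $g_+=w'$ near $d$. Moreover,
$$\mathcal Jg_+=r_++O(e^{-\sigma\ell}\varepsilon_+),\qquad r_+=J_T(\zeta\beta_0),$$
and $r_+$ is supported in $[1,2]$. For $\psi=\phi\,\mathrm{sech}\,y$ in $\ker\mathcal B^*$, Green's formula for $\mathcal B$ shows that $\int\psi r_+$ is the constant Wronskian $\phi\phi_+'-\phi'\phi_+$. Evaluating it at $0$ gives
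$$\int\psi_er_+=2(S'+S'')(d_+),\qquad \int\psi_or_+=2S'(d_+).$$

Apply the same construction to the reflected wave $-w(-y)$, and reflect back. This gives $g_-$ on $[-d_-,0]$, equal to $0$ near $0$ and to $w'$ near $-d_-$. The leading part $r_-$ of $\mathcal Jg_-$ satisfies
$$\int\psi_er_-=-2(S'+S'')(d_-),\qquad \int\psi_or_-=2S'(d_-).$$

*Step 2: the fluxes.* Define $f_0=X_1w'+Pg_+$ on $[0,d_+]$ and $f_0=X_1w'-Qg_-$ on $[-d_-,0]$. This extends to a smooth Bloch function that satisfies the two side conditions in (9).

Near the kink we add a bounded function $f_T$ with
$$J_Tf_T=j-\mu_1T-Pr_++Qr_-,\qquad f_T(0)=0 .$$
By (5), it exists exactly when
$$Ij=2P(S'+S'')(d_+)+2Q(S'+S'')(d_-),\qquad I\mu_1=-2PS'(d_+)+2QS'(d_-).$$
Since $S''+2S'=-\gamma S$, the fluxes $j_\pm=j\mp\mu_1$ on the two sides of the kink are
$$Ij_+=2\big(-\gamma S(d_+)P+S''(d_-)Q\big),\qquad Ij_-=2\big(S''(d_+)P-\gamma S(d_-)Q\big).$$

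Near the anti-kink we add a bounded function $f_W$ with
$$J_Wf_W=\tfrac12(j_++zj_-)-\mu_2W,\qquad f_W(0)=0,\qquad \mu_2=\tfrac12(zj_--j_+).$$
It exists because $J_W$ is surjective.

On the drop, $f_T$ and $f_W$ both approach $j_+/2\gamma$ exponentially. On the hole their limits agree in the same way, after the Bloch factor is included. Add to $f_0$ the Bloch extension of $\chi_1f_T+\chi_2f_W(\cdot-d_+)$. The result solves (9) with $\lambda=0$, with these values of $\mu_1,\mu_2$, and with
$$g=O\big(e^{-\sigma\ell}(\varepsilon_+|P|+\varepsilon_-|Q|)\big).$$
By Lemma 6, $N_0X$ differs from $(\mu_1,\mu_2)$ by an error of the same form. Finally,
$$\mu_2-\mu_1=\tfrac12(z-1)j_-,\qquad \mu_1-\mu_2/z=\tfrac12(z^{-1}-1)j_+ .$$
Replacing $d_\pm$ by $\ell_\pm$ gives (12). The change of coordinates is uniformly invertible for the stated values of $z$. ∎

### 5.4. Proof of Theorem 4

Let $\tau_0(z)$ be the trace of (12). Its determinant is $(2-z-z^{-1})K_2$. By (11), the functions
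$$\frac{\tau-\tau_0}{z-1}\qquad\text{and}\qquad \frac{\Delta}{2-z-z^{-1}}-K_2$$
are analytic on the annulus. By (10) and Lemma 7, they are $O(e^{-\sigma\ell}\varepsilon)$ and $O(e^{-\sigma\ell}\varepsilon_+\varepsilon_-)$ on its boundary. The maximum principle gives (6).

Both functions are real for real $z$. By Cauchy's estimate, their imaginary parts at $z=e^{i\xi}$ gain a factor $O(|\xi|)$. Put $h=|\sin(\xi/2)|$. Under (7), uniformly in $\xi$ as $\ell\to\infty$,
$$\mathrm{Re}\,\tau=-2h^2K_1(1+o(1)),\qquad \mathrm{Im}\,\tau=O(h\ell\varepsilon),$$
$$\mathrm{Re}\,\Delta=4h^2K_2(1+o(1)),\qquad \mathrm{Im}\,\Delta=O(h^3e^{-\sigma\ell}\varepsilon_+\varepsilon_-).$$
The roots $\lambda_1,\lambda_2$ satisfy the algebraic identity
$$\mathrm{Re}\,\lambda_1\,\mathrm{Re}\,\lambda_2\,|\lambda_1+\bar\lambda_2|^2=(\mathrm{Re}\,\tau)^2\,\mathrm{Re}\,\Delta+\mathrm{Re}\,\tau\,\mathrm{Im}\,\tau\,\mathrm{Im}\,\Delta-(\mathrm{Im}\,\Delta)^2 .$$
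Since $\varepsilon_+\varepsilon_-\le\varepsilon^2$, the right side equals $16h^6K_1^2K_2(1+o(1))$. So the product of the two real parts has the sign of $K_2$, and their sum has the sign of $-K_1$. This gives the three cases.

In the stable case, fix $\ell$. Then $|\lambda_i|\le Ch$, so the product of the real parts is at least $ch^4$. Each real part is negative and at most $Ch^2$ in size. Hence each is at most $-c_\ell\xi^2$. ∎

### 5.5. Stability regions: proof of Corollary 5

(i) For $\gamma\le1$ we have $K_1\ge c\varepsilon$ for large $\ell$. Proposition 1(a) gives
$$I^2K_2=\begin{cases}(\nu^4-\gamma^2)S_0^2e^{-\nu\ell},&\gamma<1,\\ -2S_0(S_0\ell+2S_1-2S_0)e^{-\ell},&\gamma=1.\end{cases}$$
Both expressions are negative for large $\ell$, since $\gamma=\nu(2-\nu)>\nu^2$ when $\gamma<1$. So (7) holds, and each $z\neq1$ contributes exactly one unstable eigenvalue.

Let $m>0$ and $z=-1$. Then $\varepsilon_+/\varepsilon_-$ is exponentially small, and the unstable eigenvalue is $-2(K_2/K_1)(1+o(1))=O(\ell\varepsilon_+)$. We have $N(\lambda,z)-N_0=O(|\lambda|e^{-\sigma\ell})$. The second row of (12) therefore gives $Q=O(e^{-\sigma\ell})P$ for the eigenvector.

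Thus $X_1\approx-X_2$, and the two ends of each drop move in opposite directions. Since $z=-1$, one drop grows while the other shrinks. This is the volume mode. For $m<0$, the same argument gives $P=O(e^{-\sigma\ell})Q$, which is the translation mode.

(ii) For $\gamma>1$ we have $S''(y)=\gamma S_0e^{-y}\cos(\omega y+\theta-\alpha)$. Hence
$$IK_1=\gamma S_0\sum_\pm e^{-\ell_\pm}\cos(\omega\ell_\pm+\theta-\alpha),\qquad I^2K_2=2\gamma\omega S_0^2e^{-\ell}\sin(\omega\ell+2\theta).$$
Outside a set of density zero, (7) holds and the shorter plateau determines the sign of $K_1$. Theorem 4 then gives (8).

For $m=0$, condition (8) says that $\omega\ell/2+\theta\in(0,\pi/2)$ modulo $2\pi$. This set has density $1/4$. For $m\ne0$, the cosine in (8) is positive on intervals of total density $1/2$. Each of these intervals is longer than a period of the sine, so the sine is positive on at least one third of it. This gives lower density at least $1/6$.

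On a domain of length $n\ell$, equation (2) is a semilinear parabolic equation in $H^2$ that preserves the mean. The zero eigenvalue has multiplicity two, so it is simple on functions of zero mean, with eigenfunction $w'$. The rest of the spectrum lies strictly in the left half-plane. A curve of equilibria with these spectral properties is orbitally asymptotically stable [17, Sect. 5.1]. ∎

## 6. Conclusions

For long periods and $0<D\le3\sqrt2/7$, driving arrests the coarsening of the waves constructed here exactly when $D>\sqrt2/3$ and the period lies in suitable intervals.

Below this threshold, any fixed $D>0$ stabilizes one of the two coarsening modes. For $\bar u>0$ the surviving mode is the volume mode, whereas translation dominates at $D=0$ [9]. This accounts for the change of type observed there.

Above the threshold, the two conditions in (8) play different roles. The first involves only the period, so to leading order these stability boundaries do not depend on $\bar u$. The second involves only the shorter plateau.

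The result has limits. We give no explicit lower bound on the period, and the phase $\theta$ is defined by the anti-kink rather than in closed form. Nonlinear stability is proved on every finite periodic domain, but not on the line. The stable intervals computed in [9] at moderate periods and $D\gtrsim0.7$ lie outside our range. Sects. 4 and 5 use the bound on $D$ only through the front properties of Sect. 3. They therefore apply to any $D<2\sqrt2/3$ for which those properties can be verified.

## Appendix: Existence and stability of the anti-kink

We prove Proposition 1. Put $s=v-1$ and $h=v'+\gamma/6$. Equation (4) gives
$$s'''=Vs'+\gamma(v+1)s=6(v^2-1)h+(4-\gamma)s',\qquad h''=Vh-\tfrac16\gamma(4-\gamma).\tag{A1}$$
If $v(0)=v''(0)=0$, it also gives
$$v''=2v^3-(2+\gamma)v+\gamma\int_0^y(v^2-1).\tag{A2}$$
We use two further identities:
$$\big(v'v''-\gamma(s^2+s^3/3)\big)'=v''^2+Vv'^2,\tag{A3}$$
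$$\big(ss''-s'^2/2-\Phi\big)'=\gamma(v+1)s^2,\qquad \Phi=\tfrac12(4-\gamma)s^2+4s^3+\tfrac32s^4 .\tag{A4}$$

### A.1. Shooting

Solve (4) with $v(0)=v''(0)=0$ and $v'(0)=k_0>0$. Let $C_\pm$ be the open octants in which $s,s',s''$ all have sign $\pm$.

For $v>5/6$ we have $V>0$. By (A1), a nonconstant orbit that meets $\overline{C_\pm}$ at such a point enters $C_\pm$ immediately. Also, $C_+$ is forward invariant.

By (A2), $v''\le-\gamma v$ during the initial rise in $0<v\le1$. So either the orbit enters $C_-$ when $v'$ first vanishes, or $v$ crosses $1$ at a point $y_1$ with $v'>0>v''$.

In the second case, follow the orbit until it first meets $\overline{C_+}\cup\overline{C_-}$. Up to that time, $s$ consists of lobes of alternating sign, each with one extremum. In each lobe $|s|$ is concave while it increases, and $s's''<0$ at each zero of $s$.

At a maximum of $s$ we have $h>0$. If $h$ vanished during the following descent while $v\ge1$, then (A1) would keep $h$ and $h'$ nonpositive, and the orbit would reach $\overline{C_-}$ at $v=1$. Otherwise any downward crossing of $v=1$ has slope $-k$ with $0<k<\gamma/6$.

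From such a crossing to the next minimum, $s''>0$. Hence $h>0$ and $s'''\le(4-\gamma)s'$. For $y<\bar y$ in this stretch, it follows that $s''(y)\ge(4-\gamma)(s(y)-s(\bar y))$. Multiplying by $|s'|$ and integrating gives
$$|s(\bar y)|\le k/\sqrt{4-\gamma}<1/6.\tag{A5}$$
Thus $v>5/6$ from $y_1$ up to the first contact. Every first contact is therefore followed by entry into the octant.

Consider two sets of values of $k_0$: those whose orbit enters $C_-$, and those whose orbit enters $C_+$ without having met $\overline{C_-}$. These sets are open and disjoint.

The first contains all small $k_0$, because $v'''(0)=-\gamma$ when $k_0=0$. The second contains all large $k_0$. Indeed, the scaling $v=\sqrt{k_0}\,\tilde v(\sqrt{k_0}\,y)$ leads in the limit to $\tilde v'''=6\tilde v^2\tilde v'$, whose solution is increasing and convex.

Some $k_0$ therefore lies in neither set, and we fix it. Its orbit meets neither closed octant, so
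$$v'>-\gamma/6\ \text{ for }y\ge0,\qquad v>5/6\ \text{ for }y\ge y_1 .$$
By (A1), the first ascent ends at a finite point $y_2$. Put $M=v(y_2)$. By (A3), $s^2+s^3/3$ decreases along successive extrema, so $v\le M$.

The solution is thus global, and its derivatives are bounded by interpolation. By (A4), $s\in L^2(0,\infty)$. Hence the orbit converges to the hyperbolic equilibrium $v=1$, and it does so exponentially. We extend $v$ as an odd function.

The characteristic polynomial at this equilibrium is $(k-2)(k^2+2k+\gamma)$, and the nonlinear terms are quadratic. This gives the expansion in (a). For $\gamma>1$ we have $S_0\ne0$, since otherwise $s$ would decay faster than every stable mode. We choose $\theta$ so that $S_0>0$.

### A.2. Bounds on the profile

On $[0,y_1]$, (A2) gives $v''\le2v^3-(2+\gamma)v$. Integrating with respect to $v$ gives $v'^2\ge(1-v^2)(1+\gamma-v^2)$. Changing variables to $v$, and using Jensen's inequality for the first integral, we find
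$$\gamma\int_0^{y_1}(1-v^2)\le\gamma\sqrt{\frac2{2+3\gamma}}<\frac56,\qquad \int_0^{y_1}v^2\le\frac{\pi}{4\sqrt\gamma}.\tag{A6}$$
At $y_2$, (A2) now gives $2M^3-\frac72M-\frac56<0$. Hence $M<1.43$.

Introduce
$$p=v^2-1-v',\qquad \chi=p\exp\int_0^yv .$$
Then $p<1.3$ and $p=S+O(e^{-(\nu+\sigma)y})$. Equation (4) becomes
$$p''+2vp'+(\gamma+2v')p=0,\qquad \chi''=(1-\gamma+p)\chi.\tag{A7}$$
Let $y_3\le\infty$ be the next zero of $s$ after $y_1$. If it is finite, put $k_1=-v'(y_3)>0$ and $k_2=v''(y_3)>0$. Then
$$p(y_3)=k_1,\qquad (\chi'/\chi)(y_3)=-(k_1+k_2)/k_1<0 .$$

*The case $\gamma\le1$.* Since $p(y_1)<0<p(y_2)$, the function $\chi$ crosses zero upwards between these points. From then on $\chi''\ge(1-\gamma)\chi$ and $\chi'>0$. Hence $y_3=\infty$. Moreover, $\chi$ grows at least like $e^{(1-\nu)y}$ if $\gamma<1$, and at least linearly if $\gamma=1$. Thus $S_0>0$, which completes the proof of (a).

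*The case $y_3<\infty$.* Here $\gamma>1$, and $\chi''\ge-\chi/2$ wherever $p\ge0$. Apply Sturm comparison backwards from $y_3$. For $0\le t\le\pi/\sqrt2$ it gives
$$p(y_3-t)\ge e^t\Big(k_1\cos\frac t{\sqrt2}+\sqrt2\,(k_1+k_2)\sin\frac t{\sqrt2}\Big).$$
This interval stays to the right of $y_1$, because $p(y_1)<0$. The factor $e^t$ comes from $v\ge1$ there. Since $\sqrt2\,e^{\pi/\sqrt2}>13$ and $p<1.3$, we obtain
$$k_1+k_2<0.1 .$$

Set
$$a_1=\frac{2+\gamma}{4-\gamma}\le1.4,\qquad a_2=\frac\gamma{4-\gamma}\le0.6,\qquad n(y)=a_2\int_{y_1}^y(v^2-1).$$
In either case, taking $k_2=0$ if $y_3=\infty$, (A2) and (A6) give
$$n(y_3)\le\frac{\gamma+5/6+k_2}{4-\gamma}<1.\tag{A8}$$

The remaining bounds concern the case $y_3<\infty$. First we bound the length of the first lobe. The function $-v'$ has an interior maximum on $[y_2,y_3]$. There (4) gives $-v'\le\gamma(v^2-1)/V$. So $k_1\le M^2-1=p(y_2)$.

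By (A7), $p$ has no positive local minimum, so $p\ge k_1$ on $[y_2,y_3]$. Therefore
$$k_1(y_3-y_2)\le\int_{y_2}^{y_3}p=\int_{y_2}^{y_3}(v^2-1)+M-1 .$$
Concavity on $[y_1,y_2]$ gives $(M-1)(y_2-y_1)\le\int_{y_1}^{y_2}(v^2-1)$. Combining these bounds,
$$a_2k_1(y_3-y_1)\le(M+1)\,n(y_3)+a_2(M-1)<3.\tag{A9}$$

Next we bound the rest of the tail. Let $y_4$ be the first minimum of $s$ after $y_3$. By (A5) and (A3), on $[y_3,\infty)$ we have
$$|s|\le|s(y_4)|\le k_1/\sqrt{2.5}<1/15 .$$
Hence $V>\gamma$ and $\Phi\le\gamma(v+1)s^2$ there. Using (A3) beyond $y_4$,
$$\int_{y_3}^\infty s'^2\le k_1|s(y_4)|+s(y_4)^2\le1.04\,k_1^2 .$$
Integrating (A4) once, and then a second time, gives
$$\gamma\int_{y_3}^\infty(v+1)s^2=\frac{k_1^2}2,\qquad \gamma\int_{y_3}^\infty(y-y_3)(v+1)s^2=\int_{y_3}^\infty\Big(\frac32s'^2+\Phi\Big)\le2.1\,k_1^2.\tag{A10}$$

### A.3. Positivity of the quadratic form

The function $\tilde h=v'+\gamma/(2+\gamma)$ is bounded away from zero, because $v'>-\gamma/6$. By (4),
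$$\frac{-\tilde h''+V\tilde h}{\tilde h}=\frac\gamma\varrho,\qquad \varrho=\frac{a_1v'+a_2}{v^2}>0 .$$
The ground-state substitution $F'=\tilde hG$ then gives
$$\int|F''|^2+V|F'|^2\ge\gamma\int|F'|^2/\varrho .$$
The coefficients are even. It therefore suffices to show that
$$\int_0^\infty F'^2/\varrho+v'F^2>0$$
for real $F$ that do not vanish identically on $(0,\infty)$.

For $y\ge y_1$, put
$$\mathcal E(y)=\int_0^yF'^2/\varrho+\int_0^{y_1}v'F^2 .$$
Write $F(y)=\int_0^{y_1}(v^2F'+2vv'F)+\int_{y_1}^yF'$. The Cauchy–Schwarz inequality gives $F(y)^2\le Y(y)\mathcal E(y)$, where
$$Y=r_0+\int_{y_1}^y\varrho,\qquad r_0=\frac43+\frac{a_1}3+a_2\int_0^{y_1}v^2<2.2 .$$
The bound on $r_0$ follows from (A6). As in Opial's inequality,
$$\Big|\int_{y_1}^\infty v'F^2\Big|=2\Big|\int_{y_1}^\infty sFF'\Big|\le2\Theta^{1/2}\Big(\int_{y_1}^\infty\mathcal E\mathcal E'\Big)^{1/2}\le\sqrt{2\Theta}\;\mathcal E(\infty),$$
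where $\Theta=\int_{y_1}^\infty s^2Y\varrho$. It remains to prove that $\Theta<1/2$.

We have $Y=r_0+a_1s/v+a_2Z$, where $Z=\int_{y_1}^yv^{-2}$. Exact differentials in $s$ integrate to zero, since $s(y_1)=s(\infty)=0$. Put $\Lambda(s)=\int_0^st^2(1+t)^{-2}dt$ and integrate the term containing $Zv'$ by parts. This gives
$$\Theta=a_2\int_{y_1}^\infty\frac{s^2Y-a_1\Lambda(s)}{v^2}\le a_2\int_{y_1}^\infty\frac{s^2}{v^2}\big(r_0+a_1\max(s,0)+a_2Z\big).$$
The inequality uses $s^3/v-\Lambda(s)\le\max(s,0)^3$, which holds for $v\ge5/6$.

On $[y_1,y_3]$, the function $s$ is concave while it rises and is decreasing afterwards. Hence
$$a_2sZ\le a_2s\,(y-y_1)\le2a_2\int_{y_1}^ys\le n .$$
Use $n$ as the variable of integration. By (A8), this interval contributes at most
$$\int_0^{n(y_3)}\frac{2.2s+1.4s^2+n}{2+5s+4s^2}\,dn\le\int_0^1\frac{1+n}4\,dn=\frac38 .$$
The bound on the integrand is linear in $n$. It holds at $n=1$ for all $s\geq 0$, and at $n=0$ for $0\le s\le0.43$.

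On $[y_3,\infty)$ we have $a_2/v^2\le\gamma(v+1)/4$ and $r_0+a_1|s|\le2.3$. By (A9), we also have $a_2Z\le3/k_1+0.7(y-y_3)$. By (A10) and $k_1<0.1$, this interval contributes at most
$$\frac14\Big[\frac{k_1^2}2\Big(2.3+\frac3{k_1}\Big)+0.7\cdot2.1\,k_1^2\Big]<\frac1{20}.$$
Thus $\Theta<\frac38+\frac1{20}<\frac12$, which proves (b). ∎
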